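\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\tp}{\widetilde{\pi}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\title{Node Popularity Identifies Overlapping Communities\\ without Pure Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
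In the standard models of overlapping communities, the expected adjacency matrix fixes the membership vectors only up to a linear change of coordinates. The known remedies assume pure nodes, memberships that reach the boundary of the simplex, or a special membership distribution. We show that none of these is needed when the nodes on both sides of a directed or bipartite network have community-specific popularities. For the mixed-membership version of the Two-Way Node Popularity Model with heterogeneous nodes, we give a necessary and sufficient condition for identifiability that covers every pattern of overlap. When all communities overlap, it only asks that no two rows and no two columns of the connectivity matrix be proportional. The proof leads to a polynomial-time estimator for independent edges with finite variances. Already at a large constant average degree $d$, it finds the numbers of communities and estimates the cross-ratios of the connectivity matrix at the optimal rate $(nd)^{-1/2}$, although every node has its own unknown parameters. Memberships are estimated at the optimal rate $d^{-1/2}$. Without popularity, the rate for the cross-ratios is at best logarithmic in $n$, even if most nodes are pure.
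\end{abstract}

\section{Introduction}\label{sec:intro}

Community detection in a directed or bipartite network looks for two groupings, one of the senders and one of the receivers \citep{rohe2016}. Real networks depart from the basic block model in two ways. A node can belong to several communities, as a film belongs to several genres. Members of one community can also differ in how strongly they attach to each community on the other side. The first feature is called overlap and the second node popularity.

Overlap is usually described by the mixed membership model of \citet{airoldi2008} or by its degree-corrected forms \citep{zhang2020,jin2024}. These models have a basic defect. Their mean is $\Pi B\widetilde\Pi^T$, up to degree factors, and it is unchanged if $\Pi$ and $B$ are replaced by $\Pi G$ and $G^{-1}B$. No amount of data resolves $G$. Most guarantees therefore assume that every community has a \emph{pure node}, which belongs to it alone \citep{zhang2020,mao2021,jin2024}. The alternatives require memberships scattered over the boundary of the simplex \citep{huang2019}, a Dirichlet law \citep{anandkumar2014,hopkins2017}, or independent latent coordinates \citep{rohe2023}.

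Node popularity was introduced by \citet{sengupta2018} in the Popularity Adjusted Block Model (PABM). Its block rank-one and subspace structure was developed by \citet{noroozi2021} and \citet{koo2023}. More recently, \citet{yuan2025} obtained strongly consistent algorithms and \citet{dreveton2025} studied the optimal clustering error. Our starting point is the Two-Way Node Popularity Model (TNPM) of \citet{jing2024}, which treats directed and bipartite networks with sub-Gaussian edges. Their theory concerns the global minimizer of a least squares criterion, and their clustering guarantee takes the numbers of communities as known.

In all of this work on popularity, every node is pure. One might expect that allowing both features would make the identifiability problem worse, since it adds a vector of unknowns to every node. We prove the opposite. Our contributions are the following.
\begin{itemize}
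\item We formulate the mixed-membership TNPM. For heterogeneous nodes, we find a necessary and sufficient condition for its identifiability (Theorem~\ref{thm:id}). Pure nodes are not needed, and all membership vectors may lie in an arbitrarily small ball inside the simplex. The connectivity matrix need not have full rank.
\item We give a polynomial-time estimator, the Hidden Symmetry Method (HSM). At bounded average degree, it recovers the numbers of communities and the pattern of overlaps, and it estimates the connectivity at the parametric rate (Theorem~\ref{thm:global}). If the degrees are informative, this holds at every positive average degree (Theorem~\ref{thm:any}). The node parameters are deterministic, and the edges need only have finite variances.
\item We estimate every node's membership with error of order $d^{-1/2}$ (Theorem~\ref{thm:node}). In the original TNPM this gives polynomial-time exact recovery at logarithmic degree, with the numbers of communities unknown (Corollary~\ref{cor:pure}).
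\item We show that both rates are optimal, and that pure nodes cannot take the place of popularity: at bounded degree they allow at best a logarithmic rate for the connectivity (Theorem~\ref{thm:lower}).
\end{itemize}

The reason is geometric. Popularity forces the latent vectors on each side to satisfy quadratic equations. Each system of equations can have many linear symmetries, but the continuous symmetries \emph{common to both} are diagonal in the basis of community pairs. Solving a linear system and diagonalizing one solution reveals that basis.

Several of our tools come from elsewhere. Fitting vanishing polynomials is the idea of generalized PCA \citep{vidal2005}. Lie algebras of symmetries were used to undo a hidden change of coordinates by \citet{kayal2012} and, for toric ideals, by \citet{kahle2024}. The closest algebraic result that we know is the quadratic lifting of \citet{usevich2023} for ParaTuck-2 tensors. There the two indices of a community pair are separate modes of the data, while here they are mixed by an unknown change of basis. When the connectivity matrix has rank one, our mean matrix is a Hadamard product of two low-rank matrices, as in \citet{ciaperoni2024}. On the statistical side, we use node splitting and star counts as in \citet{anandkumar2014}, and Grothendieck's inequality as in \citet{srebro2005} and \citet{guedon2016}. We are not aware of earlier work showing that popularity identifies mixed memberships.

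Section~\ref{sec:model} defines the model, Section~\ref{sec:method} describes the HSM, and Section~\ref{sec:theory} states the results. The proofs are in Appendices~\ref{app:id}--\ref{app:lower}. The paper is theoretical and reports no numerical experiments.

\section{Mixed-Membership Two-way Node Popularity Model}\label{sec:model}

Let $A$ be the $n\times m$ adjacency matrix of a weighted bipartite or directed network. Its rows are the out-nodes and its columns are the in-nodes. There are $K\ge2$ out-communities and $L\ge 2$ in-communities. We write $[n]=\{1,\dots,n\}$ and $u\odot v=uv^T+vu^T$. The symbol $\|\cdot\|$ is the Euclidean norm of an array, and $s_r(\cdot)$ is the $r$-th largest singular value.

Out-node $i$ has a membership vector $\pi_i$, which is a probability vector on $[K]$, and a popularity vector $\Lambda_i\in\R^L$. In-node $j$ has a probability vector $\tp_j$ on $[L]$ and a popularity vector $\tL_j\in\R^K$. Every community receives positive weight from some node. Given a connectivity matrix $B\in\R^{K\times L}$, the entries of $A$ are independent with means
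\begin{equation}\label{eq:model}
P_{ij}=\sum_{k=1}^K\sum_{l=1}^L P^{(kl)}_{ij},
\qquad
P^{(kl)}_{ij}=\pi_{ik}\,\tp_{jl}\,B_{kl}\,\Lambda_{il}\,\tL_{jk}.
\end{equation}
In words, $i$ and $j$ draw roles $k$ and $l$ from their memberships and then connect as in the TNPM. We call the rank-one matrix $P^{(kl)}$ the \emph{flow} from $k$ to $l$. If all nodes are pure, $B$ can be absorbed into the popularities and \eqref{eq:model} is the TNPM. If $\Lambda_{il}$ does not depend on $l$ and $\tL_{jk}$ does not depend on $k$, it is the degree-corrected mixed membership model.

The entries may have different distributions. We assume only that their variances are at most $\sigma^2$, where $\sigma\ge1$, and we call
\[
d=n/\sigma^2
\]
the \emph{effective degree}. A sparse Bernoulli network with edge probabilities $\rho P_{ij}$ is covered by dividing it by $\rho$. Then $d$ is of the order of the average degree $n\rho$. It suffices to know $\rho$ up to a constant factor, which can be absorbed into $B$.

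We write $k\sim k'$ if $\pi_{ik}\pi_{ik'}>0$ for some $i$, and $l\sim l'$ if $\tp_{jl}\tp_{jl'}>0$ for some $j$. In particular $k\sim k$ and $l\sim l$. These relations define the two \emph{overlap graphs}.

As in every degree-corrected model, some scales are a matter of convention. For example, multiplying all $\pi_{ik}$ by $g_k$ and dividing row $k$ of $B$ by $g_k$ leaves the flows unchanged, once the normalization of $\pi_i$ is moved into $\Lambda_i$. We therefore estimate quantities that do not depend on these scales:
\begin{equation}\label{eq:targets}
F_{i,kl}=\frac1m\sum_{j}P^{(kl)}_{ij},\qquad
\theta_i=\sum_{k,l}F_{i,kl},\qquad
w_{ik}=\frac1{\theta_i}\sum_lF_{i,kl},\qquad
\beta_{kk'll'}=\frac{B_{kl}B_{k'l'}}{B_{kl'}B_{k'l}}.
\end{equation}
The \emph{profile} $F_i$ equals $(\pi_{ik}\Lambda_{il})_{k,l}$ up to factors that do not depend on $i$. The \emph{membership share} $w_{ik}$ is the fraction of the expected degree of $i$ that arises in role $k$. It vanishes exactly when $\pi_{ik}$ does, so $w_i=\pi_i$ for a pure node. Profiles and shares of in-nodes are defined in the same way. We consider the \emph{cross-ratio} $\beta_{kk'll'}$ for distinct $k\sim k'$ and distinct $l\sim l'$. When both overlap graphs are complete, the cross-ratios determine $B$ up to the scaling of its rows and columns.

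\section{Methodology}\label{sec:method}

We first explain how to recover the flows from $P$, and then how to do so from $A$.

\subsection{The Hidden Symmetry}\label{sec:sym}

Put $r=KL$ and index the coordinates of $\R^r$ by the \emph{cells} $a=(k,l)$ of a $K\times L$ grid, with unit vectors $e_a$. Define
\[
x_{i,kl}=\pi_{ik}\Lambda_{il},\qquad y_{j,kl}=B_{kl}\tL_{jk}\tp_{jl},
\]
so that $P_{ij}=x_i^Ty_j$, or $P=XY^T$. If $P$ has rank $r$, a rank factorization gives the vectors $Rx_i$ and $R^{-T}y_j$ for an unknown invertible $R$. The task is to remove $R$.

Let $W_1=\spn\{x_ix_i^T\}$ and $W_2=\spn\{y_jy_j^T\}$. Every $S\in W_1$ satisfies
\begin{equation}\label{eq:quad}
S_{kl,k'l'}=S_{kl',k'l}\quad\text{for all }k,k',l,l',
\qquad
S_{kl,k'l'}=0\quad\text{if }k\not\sim k'.
\end{equation}
For $Z\in\R^{r\times r}$, let $T_Z(S)=ZS+SZ^T$ act on symmetric matrices. With $\Pi_W$ the orthogonal projection onto $W$, define the linear map
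\begin{equation}\label{eq:L}
\cL(Z)=\bigl(\Pi_{W_1^\perp}T_Z\Pi_{W_1},\ \Pi_{W_2^\perp}T_{Z^T}\Pi_{W_2}\bigr),
\qquad \ft=\ker\cL .
\end{equation}
Thus $\ft$ consists of the infinitesimal changes of basis that preserve the quadratic equations on both sides. If we form \eqref{eq:L} from $Rx_i$ and $R^{-T}y_j$, its kernel is $R\,\ft R^{-1}$, because
\begin{equation}\label{eq:equiv}
T_{RZR^{-1}}(RSR^T)=R\,T_Z(S)R^T,\qquad
T_{(RZR^{-1})^T}(R^{-T}SR^{-1})=R^{-T}T_{Z^T}(S)R^{-1}.
\end{equation}

Under the assumptions of Section~\ref{sec:id}, all elements of $\ft$ are diagonal, and a typical one has distinct eigenvalues. The eigenprojections of a typical element of $R\,\ft R^{-1}$ are then $E_a=Re_ae_a^TR^{-1}$. They give the flows, since $P^{(a)}_{ij}=(R^{-T}y_j)^TE_a(Rx_i)$.

It remains to arrange the $r$ flows in a grid. Call a pair of distinct cells \emph{out-free} if $e_a\odot e_b\in W_1$, and \emph{in-free} if $e_a\odot e_b\in W_2$. We will see that a pair is free on at least one side exactly when its cells lie in a common row or column. So the lines of the grid are the maximal cliques of the graph of free pairs, and they form two parallel classes. Two cells $(k,l),(k',l)$ are out-free exactly when $k\sim k'$, while two cells with the same $k$ are always out-free. Together with the same facts for in-free pairs, this gives the overlap graphs. It also tells the two classes apart, unless both overlap graphs are complete.

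For an example, let $K=L=2$ with overlap on both sides. The two sides satisfy one equation each, $x_{11}x_{22}=x_{12}x_{21}$ and $y_{11}y_{22}=\beta y_{12}y_{21}$. The product of the matrices of these two quadratic forms is proportional to $\diag(1,\beta,\beta,1)$, and the unknown $R$ only conjugates it. So the cross-ratio is visible as a ratio of eigenvalues.

\subsection{The Hidden Symmetry Method (HSM)}\label{sec:hsm}

At bounded degree no single $x_i$ can be estimated consistently. However, $W_1$ is the range of the average of $x_i^{\otimes4}$, viewed as an operator on symmetric matrices. This average can be estimated, up to a change of basis, by counting weighted stars.

Let $\kappa\ge r$ be an integer. We hold out sets of nodes $I_t$ and $J_t$, and work on their complements $I$ and $J$. The held-out nodes are used to attach \emph{probes} $u_i,v_j\in\R^\kappa$ to the nodes $i\in I$ and $j\in J$. Recall the norm
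\[
\gamma_2(Q)=\min\bigl\{\max_i\|f_i\|\max_j\|g_j\|:\ Q_{ij}=f_i^Tg_j\bigr\},
\]
whose balls are described by semidefinite constraints. We solve the convex program
\begin{equation}\label{eq:sdp}
\widehat Q=\arg\min\bigl\{\|A_{I_t,J}-Q\|:\ \gamma_2(Q)\le\kappa^4\bigr\}.
\end{equation}
If $\widehat U$ holds the top $\kappa$ left singular vectors of $\widehat Q$, then $v_j^T$ is row $j$ of $\widehat Q^T\widehat U/\sqrt{|I_t|}$. The $u_i$ are obtained in the same way from the transpose of $A_{I,J_t}$. The probes are independent of $A_{I,J}$, and they only need to be correlated with the latent vectors.

For $p\in\{1,2,4\}$ we set
\begin{equation}\label{eq:stars}
\xi_i=\frac1{|J|}\sum_{j\in J}A_{ij}v_j,\qquad
\widehat M_p=\frac1{|I||J|^p}\sum_{i\in I}\ \sum_{\substack{j_1,\dots,j_p\in J\\ \text{distinct}}}
A_{ij_1}\cdots A_{ij_p}\,v_{j_1}\otimes\dots\otimes v_{j_p}.
\end{equation}
Exchanging the two sides defines $\eta_j$ and $\widehat N_p$ from the $u_i$. Since the indices are distinct, no entry of $A$ is squared, and the unknown noise distributions do not affect the expectations. By inclusion--exclusion, these sums can be computed in time linear in the number of edges, up to a power of $\kappa$. Algorithm~\ref{alg} gives the full procedure. Apart from the convex programs \eqref{eq:sdp}, it needs only these sums and linear algebra on matrices of size polynomial in $\kappa$. If a step cannot be carried out, its output is arbitrary.

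\begin{algorithm}[t]
\renewcommand{\algorithmicrequire}{\textbf{Input:}}
\renewcommand{\algorithmicensure}{\textbf{Output:}}
\caption{Hidden Symmetry Method}\label{alg}
\begin{algorithmic}[1]
\REQUIRE the adjacency matrix $A$ and the integer $\kappa$. Put $\tau=n^{-1/4}$.
\STATE Split $[n]$ into $I_1,I_2,I_3$ and $[m]$ into $J_1,J_2,J_3$, uniformly at random and as evenly as possible.
\FOR{$t=1,2$}
\STATE Put $I=[n]\setminus I_t$ and $J=[m]\setminus J_t$, and compute the probes.
\STATE Form $\widehat\Omega=(|I||J|)^{-1}\sum_{i\in I,j\in J}A_{ij}u_iv_j^T$. Let $O_1\Gamma O_2^T$ be the part of its SVD with singular values above $\tau$. Replace $v_j$ by $O_2^Tv_j$ and $u_i$ by $\Gamma^{-1}O_1^Tu_i$.
\STATE Compute \eqref{eq:stars} on both sides. Let $\widehat W_1$ and $\widehat W_2$ be spanned by the eigenvectors of $\widehat M_4$ and $\widehat N_4$ with eigenvalues above $\tau$.
\STATE Form \eqref{eq:L} from $\widehat W_1,\widehat W_2$. Let $\widehat\ft$ be spanned by its right singular vectors with singular values at most $\tau$.
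\STATE Draw $\lceil\log_2n\rceil$ standard Gaussian matrices $G$. Among the matrices $\Pi_{\widehat\ft}G/\|G\|$, keep the one with the largest minimal distance between eigenvalues. Let $\widehat E_a$ be its eigenprojections.
\STATE Let $p_a$ and $p_a'$ be unit vectors in the ranges of $\widehat E_a$ and $\widehat E_a^T$. Declare $\{a,b\}$ out-free if $\dist(p_a\odot p_b,\widehat W_1)\le\tau$, and in-free if $\dist(p'_a\odot p'_b,\widehat W_2)\le\tau$. Read off the grid and the overlap graphs as in Section~\ref{sec:sym}.
\STATE With $\widehat q_{a,b}=\tr(\widehat E_a\widehat M_2\widehat E_b^T\widehat N_2)$, put $\widehat\beta_{kk'll'}=\widehat q_{kl,k'l'}/\widehat q_{kl',k'l}$. Estimate the profiles by $\widehat F_{i,a}=\widehat N_1^T\widehat E_a\xi_i$ for $i\in I$, and by $\eta_j^T\widehat E_a\widehat M_1$ for $j\in J$.
\ENDFOR
\STATE Match the cells of the two runs so as to minimize the total $\ell_1$ distance between their profiles on $I_3$.
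\ENSURE the results of run 1, with the profiles on $I_1$ and $J_1$ taken from run 2. The shares $\widehat w_i$ are computed as in \eqref{eq:targets} from the positive part of $\widehat F_i$, and are uniform if that part is zero.
\end{algorithmic}
\end{algorithm}

\section{Consistency Results}\label{sec:theory}

We treat identifiability first, then the global structure, and then the individual nodes. The last subsection gives lower bounds.

\subsection{Identifiability of Community Structure}\label{sec:id}

Let $H_1$ be the matrix with $n$ rows whose columns are $(\pi_{ik}\pi_{ik'}\Lambda_{il}\Lambda_{il'})_{i}$, for $k\le k'$ with $k\sim k'$ and all $l\le l'$. Let $H_2$ have the columns $(\tp_{jl}\tp_{jl'}\tL_{jk}\tL_{jk'})_{j}$, for $l\le l'$ with $l\sim l'$ and all $k\le k'$. We say that a community $k$ \emph{covers} $k'\ne k$ if $h\sim k'$ implies $h\sim k$ for every $h$. Taking $h=k'$ shows that covering implies overlap.

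\medskip
\noindent\textbf{Assumption A1} (positivity). The entries of $B$, $\Lambda_i$ and $\tL_j$ are positive.

\smallskip
\noindent\textbf{Assumption A2} (heterogeneity). $H_1$ and $H_2$ have full column rank.

\smallskip
\noindent\textbf{Assumption A3} (distinct communities). Whenever $k$ covers $k'$, there are $l\sim l'$ with $B_{kl}B_{k'l'}-B_{kl'}B_{k'l}\neq0$. Whenever $l$ covers $l'$, there are $k\sim k'$ with the same property.
\medskip

Assumption A2 says that the nodes satisfy no accidental quadratic equation. It holds generically.

\begin{proposition}\label{prop:generic}
Fix the supports of the $\pi_i$. Suppose that the pairs $k\le k'$ with $k\sim k'$ can be assigned disjoint sets of $L(L+1)/2$ out-nodes each, whose supports contain the pair. Then $H_1$ has full column rank for Lebesgue almost all memberships with these supports and almost all popularities. The same holds for $H_2$ with the sides exchanged.
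\end{proposition}

We call a parameter set \emph{identifiable} if every parameter set that satisfies A1 and A2 and has the same $P$ also has the same grid of flows, up to permuting rows, permuting columns and transposing the grid. The competitor may have any numbers of communities $K',L'\ge2$.

\begin{theorem}\label{thm:id}
Assume A1 and A2. The parameter set is identifiable if and only if A3 holds. In that case, up to the above relabeling, $P$ determines $K$, $L$, the overlap graphs, all profiles and membership shares, and the cross-ratios. It determines the membership vectors up to one positive factor per community, followed by normalization.

If both overlap graphs are complete, then A3 says that no two rows and no two columns of $B$ are proportional. Uniqueness then holds among all parameter sets with the same $K$ and $L$ that satisfy A1.
\end{theorem}

\begin{remark}
Take any positive $B$ without proportional rows or columns, even one of rank two, and let $n,m\ge\binom{K+1}2\binom{L+1}2$. Then almost every choice of node parameters is identifiable. This includes choices in which all memberships are nearly equal and the popularities are nearly constant. So the rotation ambiguity of the degree-corrected model disappears under an arbitrarily small generic perturbation of the node parameters.
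\end{remark}

\begin{remark}
Popularity is needed on both sides. If $\tL_{jk}$ does not depend on $k$, then $P$ depends on node $i$ only through the products $\Lambda_{il}(B^T\pi_i)_l$, and $\pi_i$ is completely undetermined.
\end{remark}

\begin{remark}\label{rem:swap}
Transposition reflects an exact symmetry of \eqref{eq:model}, which exchanges memberships with normalized popularities and $B$ with $B^T$. By A1, it can occur only when all memberships are strictly positive. It leaves two readings of the data rather than a continuum, and one piece of outside knowledge decides between them, such as knowing that $K<L$.
\end{remark}

\subsection{Consistency of Estimated Community Numbers and Connectivity}

For estimation we need a quantitative form of the assumptions.

\medskip
\noindent\textbf{Assumption A4.} The integer $\kappa\ge KL$ satisfies $\kappa^{-1}\le m/n\le\kappa$ and $\kappa^{-1}\le B_{kl}\le\kappa$, and all popularities are at most $\kappa$. The matrices $H_1^TH_1/n$ and $H_2^TH_2/m$ have no eigenvalue below $\kappa^{-1}$. The minors in A3 can be chosen to have absolute value at least $\kappa^{-1}$.
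\medskip

For example, fix a positive $B$ without proportional rows or columns, let $m\asymp n$, and draw the node parameters independently from fixed, boundedly supported densities. By the law of large numbers, A4 holds for a fixed $\kappa$ with probability tending to one. Below, $C_0=\kappa^{c}$ for a large absolute constant $c$. Conclusions hold after relabeling the communities. When both overlap graphs are complete, the relabeling may include the transposition of Remark~\ref{rem:swap}.

\begin{theorem}\label{thm:global}
Assume A1--A4 and $d\ge C_0$. There is an event $\cE$ of probability at least $1-C_0n^{-1/2}$ on which the HSM returns the true $K$, $L$ and overlap graphs, and every cross-ratio satisfies
\[
\E\bigl[(\widehat\beta-\beta)^2\,1_{\cE}\bigr]\le\frac{C_0}{nd}.
\]
\end{theorem}

\begin{remark}
In a sparse network $nd$ is the order of the number of edges, so this is the parametric rate. It is attained although the number of unknown parameters is proportional to the number of edges. All constants are polynomial in $\kappa$, so $K$ and $L$ may grow with $d$. We have not optimized the exponent $c$. An undirected network can be treated by splitting its nodes into two halves and keeping the edges between them.
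\end{remark}

In Theorem~\ref{thm:global}, a large degree is used only to construct the probes. When the degrees themselves are informative, it is not needed. Let $\varphi(\delta)\in\R^\kappa$ list the probabilities of $0,\dots,\kappa-1$ under the Poisson law with mean $\delta/3$.

\begin{theorem}\label{thm:any}
Assume A1--A4 and $n\ge C_0$. Consider a Bernoulli network with edge probabilities $P_{ij}/n$ and expected degrees $\delta_i$ and $\widetilde\delta_j$, and suppose that
\begin{equation}\label{eq:deg}
s_r\Bigl(\frac1n\sum_i\varphi(\delta_i)x_i^T\Bigr)\ge\frac1\kappa,\qquad
s_r\Bigl(\frac1m\sum_j\varphi(\widetilde\delta_j)y_j^T\Bigr)\ge\frac1\kappa .
\end{equation}
Apply run 1 of the HSM to $n$ times the adjacency matrix. As the probe of a node, use $(1\{D=s\})_{s=0}^{\kappa-1}$, where $D$ is its number of held-out neighbors. On an event $\cE$ of probability at least $1-C_0n^{-1/2}$, the output has the true $K$, $L$ and overlap graphs, and $\E[(\widehat\beta-\beta)^21_\cE]\le C_0/n$.
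\end{theorem}

\begin{remark}
Suppose that each side has finitely many node types, in fixed proportions and with distinct expected degrees. Then the vectors $\varphi$ are linearly independent for large $\kappa$, by the Vandermonde determinant, so A1--A3 imply \eqref{eq:deg} for some $\kappa$. This remains true when $B$ is multiplied by any small constant. Root-$n$ estimation is therefore possible even when the network has no giant component.
\end{remark}

\subsection{Consistency of Community Detection}

\begin{theorem}\label{thm:node}
Under the assumptions of Theorem~\ref{thm:global}, every out-node $i$ satisfies
\[
\E\bigl[\|\widehat F_i-F_i\|^2\,1_\cE\bigr]\le\frac{C_0}{d},
\qquad
\E\bigl[\|\widehat w_i-w_i\|_1^2\,1_\cE\bigr]\le\frac{C_0}{\theta_i^2\,d}.
\]
The same holds for the in-nodes, with the same relabeling.
\end{theorem}

When all nodes are pure, no community covers another, so A3 holds automatically. Assumption A2 then says that the matrices $\Lambda_i\Lambda_i^T$ span the symmetric matrices within each community, and likewise on the other side.

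\begin{corollary}\label{cor:pure}
In Theorem~\ref{thm:node}, let all nodes be pure. Suppose that the noise is sub-Gaussian with variance proxy $\sigma^2$, or that $\rho A$ is a Bernoulli network with $\rho\le1$ and $\sigma^2=\kappa^3/\rho$. Assign each node to the community with the largest estimated share. For every node with $\theta_i\ge1/\kappa$, the probability that $\cE$ holds and the node is misclassified is at most $C_0e^{-d/C_0}$. The same holds for the in-nodes. In particular, if $d\ge2C_0\log n$, all these nodes are classified correctly with probability $1-O(\kappa C_0n^{-1/2})$.
\end{corollary}

\subsection{Lower Bounds}

\begin{theorem}\label{thm:lower}
Let the noise be $N(0,\sigma^2)$, with $1\le d\le n$.
\begin{enumerate}
\item[(a)] Take parameters that satisfy A1--A4, and any cross-ratio. There is a second parameter set, satisfying A1--A4 with $2\kappa$, for which that cross-ratio differs by at least $1/(C_0\sqrt{nd})$ and the law of $A$ differs by at most $1/2$ in total variation. The same holds for any share $w_{ik}\in[1/\kappa,1-1/\kappa]$, with difference at least $1/(C_0\sqrt d)$.
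\item[(b)] Let $m=n$ be even, let $K=L=2$, and let all popularities equal one. There are two models with the following properties. In both, $B$ has entries in $[1,4]$ and $|\det B|\ge2$, all in-nodes are pure, and the out-memberships are i.i.d., with probability $1/3$ of being pure in each community. The cross-ratios differ by at least $c'(d+\log n)^{-4}$ for an absolute $c'>0$, while the laws of $A$ differ by at most $1/n$ in total variation.
\end{enumerate}
\end{theorem}

\begin{remark}
By (a), the dependence on $n$ and $d$ in Theorems~\ref{thm:global} and~\ref{thm:node} is optimal. The models in (b) satisfy the classical pure-node conditions, yet at fixed $d$ no estimator has a polynomial rate. Pure nodes identify $B$ through the extreme points of the latent distribution, and noise hides extreme points. Popularity identifies $B$ through polynomial identities, and these can be estimated by averaging over all nodes.
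\end{remark}

\appendix

\section{Proofs for Identifiability}\label{app:id}

Throughout the appendices, $C$ denotes a power of $\kappa$ with an absolute exponent, which may change from line to line. Since $\kappa\ge r\ge4$, it absorbs absolute constants and powers of $r$. Any parameter set that satisfies A1--A3 satisfies A4 for some $\kappa$. We write $D=\diag(B_{kl})\in\R^{r\times r}$.

\begin{lemma}\label{lem:W}
Assume A1 and A2.
\begin{enumerate}
\item[(i)] $W_1$ is the space of all symmetric matrices that satisfy \eqref{eq:quad}. The space $D^{-1}W_2D^{-1}$ has the same description, with $l\not\sim l'$ in place of $k\not\sim k'$. Both $X$ and $Y$ have rank $r$.
\item[(ii)] Distinct cells $(k,l),(k',l')$ are out-free if and only if $k=k'$, or $l=l'$ and $k\sim k'$. They are in-free if and only if $l=l'$, or $k=k'$ and $l\sim l'$.
\item[(iii)] Under A4, the operator $n^{-1}\sum_ix_i^{\otimes4}$ has range $W_1$, and its nonzero eigenvalues are at least $1/C$. Also $X^TX/n\succeq I/C$. The same holds on the other side.
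\end{enumerate}
\end{lemma}

\begin{proof}
A symmetric solution of \eqref{eq:quad} is specified by one free entry for each $k\le k'$ with $k\sim k'$ and each $l\le l'$. In these coordinates $x_ix_i^T$ is row $i$ of $H_1$. By A2 the rows span the whole space. That space contains the identity, so the $x_i$ span $\R^r$. The vectors $D^{-1}y_j$ are treated in the same way. This proves (i), and (ii) follows by substituting $e_a\odot e_b$ into the equations.

The coordinates above correspond to an orthogonal basis whose elements have norms between $1$ and $2$. So the first claim of (iii) follows from A4. For a unit vector $u$, the projection of $uu^T$ onto $W_1$ has norm at least $r^{-1/2}$, because $I\in W_1$. Hence $n^{-1}\sum_i(u^Tx_i)^4\ge1/C$. The second claim follows since $\|x_i\|\le C$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:rigid}
Assume A1--A4. Then
\begin{equation}\label{eq:t}
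\ft=\bigl\{\diag(z):\ z_{kl}+z_{k'l'}=z_{kl'}+z_{k'l}\ \text{ whenever }k\sim k'\text{ or }l\sim l'\bigr\},
\end{equation}
and $\dist(Z,\ft)\le C\|\cL(Z)\|$ for all $Z$.
\end{lemma}

\begin{proof}
The map $T_{\diag(z)}$ multiplies entry $(a,b)$ by $z_a+z_b$. By Lemma~\ref{lem:W}(i), the right side of \eqref{eq:t} lies in $\ft$. It suffices to show that every $Z$ is within $C\|\cL(Z)\|$ of that right side. Write $\alpha\approx\alpha'$ for $|\alpha-\alpha'|\le C\|\cL(Z)\|$.

If $S\in W_1$ and $\|S\|\le2$, then $T_Z(S)$ satisfies \eqref{eq:quad} up to $\approx$. Put $Z'=D^{-1}Z^TD$. Since $T_{Z^T}(DSD)=D\,T_{Z'}(S)D$, the same statement holds for $Z'$, the space $D^{-1}W_2D^{-1}$ and its equations. We test with $S=e_a\odot e_b$. For $c\notin\{a,b\}$,
\begin{equation}\label{eq:entry}
T_Z(e_a\odot e_b)_{c,b}=(1+1\{a=b\})\,Z_{c,a},
\end{equation}
and the entries with both indices outside $\{a,b\}$ vanish.

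\emph{Entries that change both indices.} Let $k\ne k'$ and $l\ne l'$, and take $a=b=(k',l')$. Entry $(kl,k'l')$ of $T_Z(S)$ is $2Z_{kl,k'l'}$, and entry $(kl',k'l)$ is zero. So $Z_{kl,k'l'}\approx0$.

\emph{Entries that change only the first index.} Fix $k\ne k'$ and put $\omega_l=Z_{kl,k'l}$. For $l\neq l'$, take the out-free pair $a=(k',l)$, $b=(k',l')$. Entries $(kl,k'l')$ and $(kl',k'l)$ of $T_Z(S)$ are $\omega_l$ and $\omega_{l'}$. Hence
\begin{equation}\label{eq:const}
\omega_l\approx\omega_{l'}\qquad\text{for all }l,l'.
\end{equation}

Suppose that $k$ does not cover $k'$. Then there is an $h$ with $h\sim k'$ and $h\not\sim k$, so $h\neq k$. Take $a=(k',l)$ and $b=(h,l)$, for which $S\in W_1$. Entry $(kl,hl)$ vanishes on $W_1$, so \eqref{eq:entry} gives $\omega_l\approx0$.

Suppose that $k$ covers $k'$, and let $l\sim l'$ be given by A3 and A4. The pair $(k,l),(k,l')$ is in-free. The computation that gave \eqref{eq:const}, applied to $Z'$ and this pair, yields $Z'_{k'l,kl}\approx Z'_{k'l',kl'}$. That is,
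\[
\omega_l\,\frac{B_{kl}}{B_{k'l}}\approx\omega_{l'}\,\frac{B_{kl'}}{B_{k'l'}}.
\]
The two ratios differ by at least $\kappa^{-3}$. With \eqref{eq:const}, this forces $\omega_l\approx0$ for this $l$, and then for every $l$.

\emph{Entries that change only the second index.} Exchange the two sides. This exchanges $Z$ and $Z'$, because $(Z')'=Z$. The previous case gives $Z'_{kl,kl'}\approx0$ for $l\ne l'$, and so $Z_{kl',kl}\approx0$.

\emph{The diagonal.} Let $z$ be the diagonal of $Z$. We now know that $\|\cL(\diag z)\|\le C\|\cL(Z)\|$. For $k\ne k'$ and $l\ne l'$, test with $S=e_{kl}\odot e_{k'l'}+e_{kl'}\odot e_{k'l}$, on the out-side if $k\sim k'$ and on the in-side if $l\sim l'$. This shows that the equations in \eqref{eq:t} hold up to $\approx$.

Let $G$ and $\widetilde G$ be the Laplacians of the overlap graphs, and let $G_0$ and $\widetilde G_0$ be those of the complete graphs on $[K]$ and $[L]$. The squared violations, summed over both sides, equal
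\[
z^T(G\otimes\widetilde G_0+G_0\otimes\widetilde G)z .
\]
The two summands are positive semidefinite and commute. A nonzero Laplacian eigenvalue of a graph on at most $r$ vertices is at least $r^{-2}$. So the nonzero eigenvalues of the sum are at least $1/C$, and $z$ is within $C\|\cL(Z)\|$ of its kernel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:id}]
\emph{Sufficiency.} Assume A3, and mark a competitor by a star. By Lemma~\ref{lem:W}(i), $XY^T=X^*Y^{*T}$ are rank factorizations. So $K^*L^*=r$, and $x_i^*=Rx_i$ and $y_j^*=R^{-T}y_j$ for an invertible $R$. By \eqref{eq:equiv}, $\ft^*=R\,\ft R^{-1}$. By Lemma~\ref{lem:W}(i), $\ft^*$ contains $Z^*=\diag(kL^*+l)$, whose eigenvalues are distinct. By Lemma~\ref{lem:rigid}, $R^{-1}Z^*R$ is diagonal. Hence $R$ is a permutation matrix times a diagonal matrix, and the two sets of flows agree under a bijection of cells.

Such an $R$ preserves out-free and in-free pairs. By Lemma~\ref{lem:W}(ii), the bijection preserves the relation of lying on a common line. The maximal cliques of this relation are the lines, and two distinct lines are parallel exactly when they are disjoint. So the bijection permutes rows and columns and possibly transposes the grid.

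After relabeling, the profiles and shares agree because they are functions of the flows. Also $x^*_{i,kl}=g_{kl}x_{i,kl}$ with $g_{kl}>0$. Taking $l=1$ shows that $\pi_i^*$ is proportional to $(g_{k1}\pi_{ik})_k$. The same argument applies to $\tp_j$, and so the overlap graphs agree. For $k\sim k'$ and $l\sim l'$, choose nodes $i$ and $j$ that witness the two overlaps. Then
\[
\beta_{kk'll'}=P^{(kl)}_{ij}P^{(k'l')}_{ij}\big/\bigl(P^{(kl')}_{ij}P^{(k'l)}_{ij}\bigr),
\]
so the cross-ratios agree.

\emph{Necessity.} By symmetry, suppose that $k$ covers $k'$ and that the minors vanish for all $l\sim l'$. For each $j$, the ratio $B_{kl}/B_{k'l}$ then takes a single value $g_j$ on the support of $\tp_j$. For small $t>0$, make the replacements
\[
\pi_{ik}\leftarrow\pi_{ik}+t\pi_{ik'},\qquad \tL_{jk'}\leftarrow\tL_{jk'}-t\,g_j\tL_{jk},
\]
and move the normalization of $\pi_i$ into $\Lambda_i$. The change in $P_{ij}$ is
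\[
t\,\pi_{ik'}\tL_{jk}\sum_l(B_{kl}-g_jB_{k'l})\Lambda_{il}\tp_{jl}=0 .
\]
The overlap graphs do not change, since $k$ covers $k'$. So A1 and A2 persist for small $t$. Column $(k,l)$ of the new $X$ is $X(e_{kl}+te_{k'l})$, which is proportional to no column of the old $X$. The new flow from $k$ to $l$ is therefore not one of the old flows.

\emph{Complete overlap graphs.} Every community now covers every other on its side, which gives the stated form of A3. Consider a competitor with the same $K$ and $L$. Since $P$ has rank $r$, we again have $x_i^*=Rx_i$ with $R$ invertible. So $\dim W_1^*=\dim W_1=\binom{K+1}2\binom{L+1}2$. This dimension is the rank of $H_1^*$, which has at most that many columns. The same holds on the other side. Thus the competitor satisfies A2, and the first part applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
The rows of the assigned nodes form a square submatrix of $H_1$. Its determinant is a polynomial that is homogeneous in each $\pi_i$, so it suffices to find one point where it is nonzero, ignoring normalization and positivity. For a node assigned to $(k,k')$, let $\pi_i$ be the indicator of $\{k,k'\}$. Its row is supported on the column blocks $(k,k')$, $(k,k)$ and $(k',k')$. The matrix is then block triangular, with diagonal blocks $(\Lambda_{il}\Lambda_{il'})_{i,\,l\le l'}$. Such a block is invertible when the $\Lambda_i$ run over the indicators of the sets $\{l,l'\}$.
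\end{proof}

\section{Proofs for Estimation}\label{app:est}

In this appendix we assume A1--A4, $n\ge C_0$ and $\kappa^{-3}\le d\le n$. These hold in Theorems~\ref{thm:global}--\ref{thm:node}. The exponent in $C_0$ is chosen last.

The average of a bounded array over a random third of the nodes has variance at most $C/n$. By Chebyshev's inequality, with probability at least $1-C/n$, the eigenvalue bounds of A4 hold with $1/(2\kappa)$ on each of the six parts. We call such a split \emph{good}. For a good split, Lemma~\ref{lem:W}(iii) holds for averages over any union of parts, with the same $W_1$ and $W_2$.

Fix a run. Let $\bar x,\bar y$ be the means of the $x_i,y_j$ over all nodes, and let $\bar x_I,\bar y_J$ be their means over $I$ and $J$. Put $\Delta_0=\|\bar x_I-\bar x\|+\|\bar y_J-\bar y\|$, so that $\E\Delta_0^2\le C/n$. For the probes before line 4, define
\[
R_1=\frac1{|J|}\sum_{j\in J}v_jy_j^T,\qquad R_2=\frac1{|I|}\sum_{i\in I}u_ix_i^T,\qquad
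\zeta_i=\frac1{|J|}\sum_{j\in J}(A_{ij}-P_{ij})v_j .
\]
Both kinds of probes always have norm at most $C$. For those from \eqref{eq:sdp}, this holds because $|\widehat Q_{ij}|\le\gamma_2(\widehat Q)\le\kappa^4$. Given the split and the probes, the $\zeta_i$ are independent and $\E\|\zeta_i\|^2\le C/d$. We call the probes \emph{valid} if $s_r(R_1)$ and $s_r(R_2)$ are at least $1/C$.

\begin{lemma}\label{lem:probe}
Given a good split, the probes from \eqref{eq:sdp} are valid with probability at least $1-C/n$, provided that $d\ge C_0$.
\end{lemma}

\begin{proof}
Let $Q=P_{I_t,J}$ have size $n'\times m'$, and let $\varepsilon=A_{I_t,J}-Q$. Put $\psi=\max f^T\varepsilon g$, over sign vectors $f$ and $g$. Symmetrization and the maximal inequality for $2^{n'+m'}$ Rademacher sums give
\[
\E\psi\le2\sqrt{2(n'+m')\log2}\ \E\|\varepsilon\|\le3\sigma\sqrt{n'm'(n'+m')}.
\]
Since $\psi$ is $1$-Lipschitz in each entry, the Efron--Stein inequality gives $\operatorname{Var}\psi\le n'm'\sigma^2$. So $\psi\le Cn'm'/\sqrt d$ with probability at least $1-C/n$.

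We have $\gamma_2(Q)\le\max\|x_i\|\max\|y_j\|\le\kappa^4$, so $Q$ is feasible in \eqref{eq:sdp}. Grothendieck's inequality states that $\langle\varepsilon,Q'\rangle\le2\gamma_2(Q')\psi$ for every matrix $Q'$. Therefore
\[
\|\widehat Q-Q\|^2\le2\langle\varepsilon,\widehat Q-Q\rangle\le8\kappa^4\psi\le Cn'm'/\sqrt d .
\]
Since $Q$ has rank at most $\kappa$, we have $\|\widehat U\widehat U^T\widehat Q-Q\|\le2\|\widehat Q-Q\|$. It follows that $\widehat UR_1=\widehat U\widehat U^T\widehat QY_J/(m'\sqrt{n'})$ is within $Cd^{-1/4}$ of
\[
\bigl(X_{I_t}/\sqrt{n'}\bigr)\bigl(Y_J^TY_J/m'\bigr).
\]
By Lemma~\ref{lem:W}(iii), the $r$-th singular value of this product is at least $1/C$. As $d\ge C_0$, we get $s_r(R_1)\ge1/C$. The argument for $R_2$ is the same.
\end{proof}

Let $\Delta$ be the sum of the norms of the differences
\[
\widehat\Omega-R_2R_1^T,\qquad
\widehat M_p-\frac1{|I|}\sum_{i\in I}(R_1x_i)^{\otimes p},\qquad
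\widehat N_p-\frac1{|J|}\sum_{j\in J}(R_2y_j)^{\otimes p}\qquad(p=1,2,4),
\]
all computed with the probes before line 4.

\begin{lemma}\label{lem:mom}
Given the split and the probes, $\E\Delta^2\le C/(nd)$.
\end{lemma}

\begin{proof}
There are at most $C$ coordinates, so we treat one. The matrix $\widehat\Omega$ is unbiased, with variance at most $C\sigma^2/n^2=C/(nd)$.

The expectation of $\widehat M_p$ is obtained by replacing $A$ by $P$ in \eqref{eq:stars}. Restoring the tuples with a repeated index changes it by at most $C/n$ and gives the target, since $|J|^{-1}\sum_jP_{ij}v_j=R_1x_i$. As $d\le n$, the squared bias is at most $C/(nd)$.

The statistic $\widehat M_p$ is an average of independent terms, one for each $i\in I$. After centering, the term for $i$ has the form
\[
\sum_{T\subseteq J,\ 1\le|T|\le p}c_T\prod_{j\in T}(A_{ij}-P_{ij}),\qquad |c_T|\le C|J|^{-|T|}.
\]
The products are uncorrelated. So the variance of this term is at most $C\sum_{s=1}^4(\sigma^2/|J|)^s\le C/d$, where we used $d\ge\kappa^{-3}$. Averaging over $i$ gives $C/(nd)$. The same argument applies to $\widehat N_p$.
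\end{proof}

\begin{lemma}\label{lem:run}
There is a power $C_1$ of $\kappa$ with the following property. Suppose that the split is good, the probes are valid, and $\Delta\le\tau/C_1$. Then, with probability at least $1-1/n$ over the draws in line 7, the run finds the true grid and overlap graphs, and
\begin{equation}\label{eq:det}
|\widehat\beta-\beta|\le C\Delta,\qquad \|\widehat F_i-F_i\|\le C(\|\zeta_i\|+\Delta+\Delta_0)\quad(i\in I).
\end{equation}
The corresponding bound holds for the in-nodes.
\end{lemma}

\begin{proof}
We use a standard consequence of the inequalities of Weyl and Wedin. Suppose that the nonzero singular values of a matrix are at least $g\ge2\tau$, and perturb it by $\epsilon\le\tau/2$ in norm. Then thresholding at $\tau$ recovers its rank, and it recovers the projections onto its range and kernel with error $O(\epsilon/g)$. For a positive semidefinite matrix and a symmetric perturbation, one may threshold the eigenvalues instead. In each use below, $g\ge1/C$ and $\epsilon\le C\Delta$, so the hypotheses hold for suitable $C_1$ and $C_0$.

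\emph{Line 4.} The matrix $R_2R_1^T$ has rank $r$ and $s_r(R_2R_1^T)\ge1/C$. So exactly $r$ singular values are kept, and $\|\Gamma^{-1}\|\le C$. Put $R=O_2^TR_1$ and $R'=\Gamma^{-1}O_1^TR_2$. Both have norm at most $C$, and
\[
\|R'R^T-I\|=\|\Gamma^{-1}O_1^T(R_2R_1^T-\widehat\Omega)O_2\|\le C\Delta .
\]
Hence $R$ is invertible, $\|R^{-1}\|\le C$, and $\|R'-R^{-T}\|\le C\Delta$. The statistics \eqref{eq:stars} are multilinear in the probes. So, after line 4, $\widehat M_p$ and $\widehat N_p$ are within $C\Delta$ of the averages of $(Rx_i)^{\otimes p}$ over $I$ and of $(R^{-T}y_j)^{\otimes p}$ over $J$. Also $\|\xi_i-Rx_i\|\le C\|\zeta_i\|$. The same holds for $\eta_j-R^{-T}y_j$, with an extra term $C\Delta$.

\emph{Lines 5 and 6.} By Lemma~\ref{lem:W}(iii), the projections onto $\widehat W_1$ and $\widehat W_2$ are within $C\Delta$ of those onto $RW_1R^T$ and $R^{-T}W_2R^{-1}$. So the map in line 6 is within $C\Delta$ of the map \eqref{eq:L} formed from these two spaces. By \eqref{eq:equiv} and Lemma~\ref{lem:rigid}, the latter map has kernel $\ft_R=R\,\ft R^{-1}$, and its nonzero singular values are at least $1/C$. Thus $\|\Pi_{\widehat\ft}-\Pi_{\ft_R}\|\le C\Delta$.

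\emph{Line 7.} For a draw $G$, put $Z=\Pi_{\ft_R}G/\|G\|$ and $\widehat Z=\Pi_{\widehat\ft}G/\|G\|$. Then $\|\widehat Z-Z\|\le C\Delta$, and $Z=\sum_az_aE_a$ with real $z_a$. For $a\ne b$, the difference $z_a-z_b$ is a linear functional on $\ft_R$. Its norm is at least $1/C$, because by \eqref{eq:t} the space $\ft$ contains the indicator of any line of the grid, and some line contains $a$ but not $b$. Hence $\|G\|(z_a-z_b)$ is Gaussian with standard deviation at least $1/C$. Also $\|G\|\le2r$ with probability at least $3/4$. By a union bound, all eigenvalues of $Z$ are $1/C$ apart with probability at least $1/2$. With probability at least $1-1/n$, this happens for some draw.

The matrix $R$ diagonalizes $Z$ and has condition number at most $C$. By the Bauer--Fike theorem and continuity, the eigenvalues of $\widehat Z$ and $Z$ can be matched to within $C\Delta$, for every draw. So the eigenvalues are $1/C$ apart for the draw that is kept. Those of $\widehat Z$ are then real, since each is alone in a disc centered on the real axis. Integrating the two resolvents over circles of radius $1/C$ gives $\|\widehat E_a-E_a\|\le C\Delta$, after ordering the cells.

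\emph{Line 8.} Up to sign, $p_a$ is within $C\Delta$ of $Re_a/\|Re_a\|$. If $\{a,b\}$ is out-free, the tested distance is at most $C\Delta$. Otherwise $e_a\odot e_b$ violates an equation of \eqref{eq:quad} by $1$, and the distance is at least $1/C$. The in-free test is handled in the same way, with $R^{-T}$. So all tests are correct, and Lemma~\ref{lem:W}(ii) gives the grid and the overlap graphs.

\emph{Line 9.} Let $\Sigma$ and $\widetilde\Sigma$ be the averages of $x_ix_i^T$ over $I$ and of $y_jy_j^T$ over $J$. Then $\widehat q_{a,b}$ is within $C\Delta$ of
\[
\tr\bigl(E_aR\Sigma R^TE_b^TR^{-T}\widetilde\Sigma R^{-1}\bigr)=\Sigma_{a,b}\widetilde\Sigma_{a,b}.
\]
The definitions of $x_i$ and $y_j$ give the exact identities
\[
\Sigma_{kl,k'l'}=\Sigma_{kl',k'l},\qquad \widetilde\Sigma_{kl,k'l'}=\beta_{kk'll'}\widetilde\Sigma_{kl',k'l}.
\]
For $k\sim k'$ and $l\sim l'$ these entries are at least $1/C$, since each is the mean of a bounded nonnegative array whose mean square is at least $1/C$. This proves the first bound in \eqref{eq:det}. Finally, $\widehat F_{i,a}$ is within $C(\Delta+\|\zeta_i\|)$ of $(R^{-T}\bar y_J)^TE_aRx_i=\bar y_{J,a}x_{i,a}$, while $F_{i,a}=\bar y_ax_{i,a}$. This proves the second bound.
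\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:global} and~\ref{thm:node}]
Let $\cE$ be the event that, in both runs, the hypotheses and conclusions of Lemma~\ref{lem:run} hold, $\Delta_0\le\tau$, and the mean of $\|\zeta_i\|$ over $I_3$ is at most $C/\sqrt d$. Given the probes, this mean has expectation at most $C/\sqrt d$ and variance at most $C/(nd)$. So Lemmas~\ref{lem:probe}--\ref{lem:run} and Chebyshev's inequality give $\mathbb P(\cE)\ge1-Cn^{-1/2}$.

We check that the two runs are matched correctly on $\cE$. Lemma~\ref{lem:W}(iii) and nonnegativity give $\bar y_a\ge1/C$. For $a\ne b$ we have $F_{i,a}-F_{i,b}=(\bar y_ae_a-\bar y_be_b)^Tx_i$. By the same lemma, its mean square over $I_3$ is at least $1/C$. As it is bounded, its mean absolute value is also at least $1/C$. By \eqref{eq:det}, the mean $\ell_1$ error of each run on $I_3$ is at most $C(d^{-1/2}+\tau)$. Since $n\ge d\ge C_0$, the true matching is the unique minimizer in line 11.

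The bounds on $\widehat\beta$ and $\widehat F_i$ now follow by squaring \eqref{eq:det}, because $\E\Delta^2\le C/(nd)$, $\E\|\zeta_i\|^2\le C/d$ and $\E\Delta_0^2\le C/n\le C/d$. For nonnegative vectors $f$ and $g\neq0$, normalizing both to sum one gives vectors at $\ell_1$ distance at most $2\|f-g\|_1/\|g\|_1$. This remains true for $f=0$ with any choice of probability vector. Hence
\begin{equation}\label{eq:w}
\|\widehat w_i-w_i\|_1\le2\|\widehat F_i-F_i\|_1/\theta_i ,
\end{equation}
which gives the bound on the shares.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
The rescaled matrix has mean $P$ and variances at most $nP_{ij}\le n\kappa^3$, so we may take $d=\kappa^{-3}$. By Lemmas~\ref{lem:mom} and~\ref{lem:run}, it suffices to show that the probes are valid with probability at least $1-Cn^{-1/2}$.

With that probability, the mean of the $x_i$ over $I_1$ is within $\tau$ of $\bar x$. Then the expected number of neighbors of each $j$ in $I_1$ is within $C\tau$ of $\widetilde\delta_j/3$. By Le Cam's inequality, the law of this number is within $\sum_i(P_{ij}/n)^2\le C/n$ of the Poisson law with the same mean, in total variation. So $\|\E v_j-\varphi(\widetilde\delta_j)\|\le C\tau$, given the split. The $v_j$ are independent given the split, and $J$ is a uniformly random set. By Chebyshev's inequality, with probability at least $1-Cn^{-1/2}$, the matrix $R_1$ is within $C\tau$ of the second matrix in \eqref{eq:deg}. Thus $s_r(R_1)\ge1/(2\kappa)$, and the same argument applies to $R_2$.
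\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pure}]
The share of a pure node is a coordinate vector. By \eqref{eq:det} and \eqref{eq:w}, misclassification on $\cE$ requires $\|\zeta_i\|\ge1/C$. Given the probes, each coordinate of $\zeta_i$ is a sum of $|J|$ independent centered entries, with weights at most $C/|J|$. In the sub-Gaussian case, its variance proxy is at most $C/d$. In the Bernoulli case, both its variance and the size of each summand are at most $C/d$, and Bernstein's inequality applies. In either case $\mathbb P(\|\zeta_i\|\ge1/C)\le Ce^{-d/C}$. The last claim follows from a union bound over the $n+m$ nodes.
\end{proof}

\section{Proof of the Lower Bounds}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(a) The Kullback--Leibler divergence between the laws with means $P$ and $P'$ is $\|P-P'\|^2/(2\sigma^2)$.

Multiply $B_{kl}$ by $1+\epsilon$. This changes $\beta_{kk'll'}$ by at least $\epsilon\kappa^{-4}$, and the divergence is at most $C\epsilon^2nd$. Alternatively, multiply $\pi_{ik}$ by $1+\epsilon$ and move the normalization into $\Lambda_i$. This changes $w_{ik}$ by $\epsilon w_{ik}(1-w_{ik})/(1+\epsilon w_{ik})\ge\epsilon/(4\kappa)$, and the divergence is at most $C\epsilon^2d$. Take $\epsilon=1/(C\sqrt{nd})$ in the first case and $\epsilon=1/(C\sqrt d)$ in the second. The quantities in A4 move by at most a fixed power of $\kappa$ times $\epsilon$, so A4 holds with $2\kappa$. Pinsker's inequality completes the proof.

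(b) We use moment matching, a standard device for Gaussian mixtures \citep{wu2020}. Put half of the in-nodes in each community. For $\epsilon\in[0,1]$ and $t_i\in[-1,1+\epsilon]$, let
\[
B=\begin{pmatrix}1&1\\3+\epsilon&1\end{pmatrix},\qquad \pi_{i2}=\frac{1+t_i}{2+\epsilon}.
\]
Then $P_{ij}=2+t_i$ on the first in-community and $P_{ij}=1$ on the second. The cross-ratio is $1/(3+\epsilon)$. Row $i$ has a sufficient statistic with law $N(\sqrt{d/2}\,t_i,1)$.

Let $N=\lceil16ed+2\log_2n\rceil$ and $\epsilon=1/(8N^4)$. Let $U$ be the uniform law on $[-1,1]$, and let $\ell_s$ be the Legendre polynomials. They are orthogonal under $U$, with $\int\ell_s^2\,dU=1/(2s+1)$, $\ell_s(1)=1$ and $|\ell_s|\le1$ on $[-1,1]$. Also
\[
1\le\ell_s(1+\epsilon)=\sum_{h=0}^s\binom sh\binom{s+h}h(\epsilon/2)^h\le e^{s^2\epsilon}\le1+2s^2\epsilon\qquad(s\le N).
\]
So $f=\sum_{s=1}^N(2s+1)(\ell_s(1+\epsilon)-1)\ell_s$ satisfies $|f|\le2N^2\epsilon(N+1)^2\le1$ on $[-1,1]$, and $\int f\,dU=0$. With $\delta_t$ the point mass at $t$, define the probability measures
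\[
\mu_0=\tfrac13(\delta_{-1}+\delta_1+U),\qquad \mu_1=\tfrac13\bigl(\delta_{-1}+\delta_{1+\epsilon}+(1-f)U\bigr).
\]
The first model draws the $t_i$ from $\mu_0$ and uses $0$ in place of $\epsilon$. The second draws them from $\mu_1$. Both have the required pure nodes, and their cross-ratios differ by at least $\epsilon/12$.

By construction, $\int\ell_s\,d\mu_0=\int\ell_s\,d\mu_1$ for $s\le N$, so the first $N$ moments agree. For every $s$, the $s$-th moments of $\sqrt{d/2}\,t$ differ by at most $2(2d)^{s/2}$. Divide the two mixture densities by the standard normal density and expand in Hermite polynomials. The Cauchy--Schwarz inequality then bounds the total variation distance for one row by
\[
\Bigl(\sum_{s>N}\frac{(2d)^s}{s!}\Bigr)^{1/2}\le\Bigl(\sum_{s>N}8^{-s}\Bigr)^{1/2}\le2^{-N}\le n^{-2}.
\]
The $n$ rows are independent, so the total distance is at most $1/n$.
\end{proof}

\end{document}
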